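# Quantum state of the side peaks in wave mixing on a two-level system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint quantum state of the side peaks produced when two pump modes of duration $T$ scatter on a two-level system of radiative width $\Gamma$ in an open waveguide. The pumps may have any power and any quantum state, including states entangled with other systems. The error is $O((\Gamma T)^{-1/2})$ in trace norm, uniformly over all these states. For closely spaced resonant pumps we prove that each side peak taken alone becomes classical, whatever the pumps are. Groups of peaks behave differently: mirror peaks can be entangled with each other, and five adjacent peaks can inherit entanglement from a pump. We also obtain the counting statistics for Fock pumps and a sharp limit, about $1.4\%$ per direction, on conversion into side peaks.

## I. Introduction

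An artificial atom driven by two close tones emits a comb of narrow side peaks [1]. Elistratov *et al.* [2] explained this comb by stimulated multiphoton scattering. They evaluated the leading diagram for the $(2p+1)$th peak and recovered the weak-drive law $N_A^{p+1}N_B^p$, after choosing an interaction length separately for each $p$. Saturation and the fluctuations of the peaks lie outside that calculation.

Mean peak amplitudes are known at any power for coherent pumps [1]. They have also been studied for particular nonclassical sources, namely squeezed light and the emission of a second qubit [3–5]. There are exact formulas for the $N$-photon output wave function [6] and, through the $P$ representation, for the atomic dynamics [7]. These formulas do not readily give the state of a few output modes when the photon number is macroscopic.

Two other lines of work are close to ours. In high-harmonic generation, quantum drives are treated by averaging a semiclassical response over the Husimi function [8], an approximation that can miss the quantum properties of the output [9]. For stationary quantum Markov processes, Gaussian limits of the output have been proved locally in parameter space [10].

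In this paper we determine the state of any finite set of side peaks for arbitrary two-mode pump light, to all orders in saturation (Theorem 1). We then use it to decide whether the peaks can be nonclassical (Theorem 2 and Section VI E). The method rests on the fact that the Bloch equations contract at a rate independent of the drive.

Section II fixes the setting and Section III recalls the semiclassical solution. Sections IV and V derive the output state, and Section VI applies it to the peaks. One inequality is proved in the Appendix.

## II. Experiment

We consider the arrangement of Ref. [1]. A two-level system (TLS), initially in its ground state, couples equally to both directions of a waveguide. Two right-moving pumps have frequencies $\omega_0\pm\delta$. The field is analyzed in a window $[0,T]$, with $\delta T$ a positive multiple of $\pi$. In the frame rotating at $\omega_0$, the modes

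$$
\phi_n(t)=T^{-1/2}e^{-in\delta t},\qquad n\ \text{odd},
$$

are orthonormal on this window.

The pumps $A$ and $B$ occupy $\phi_1$ and $\phi_{-1}$. All other input modes are empty. The side peaks are the reflected modes $c_n$ with $|n|\ge3$, and we observe a fixed set of $k$ of them.

We set $\Gamma=1$, restoring it in the main results, and write $\epsilon=T^{-1/2}$. The letter $C$ and all implied constants depend only on the chosen set of peaks.

## III. Semiclassical treatment

Let the pumps be coherent, with amplitudes $z=(\alpha,\beta)$, so that the incident field is $u_z=\alpha\phi_1+\beta\phi_{-1}$. Put $\theta=\delta t$ and

$$
w=2u_z=ae^{-i\theta}+be^{i\theta},\qquad s=|w|^2,\qquad h=\frac1{1+s}.
$$

The saturation parameters are $s_A=|a|^2=4|\alpha|^2/\Gamma T$ and $s_B=|b|^2$. An overline will denote the average over $\theta$.

On resonance and for $\delta\ll1$, the reflected field is $-wh/2$ [1]. We rewrite its known harmonics in variables suited to the later estimates:

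$$
d=[(1+s_A+s_B)^2-4s_As_B]^{-1/2},\qquad P_{A,B}=\tfrac12[1-d\pm d(s_A-s_B)],
$$

$$
x_j=\frac{P_j}{1-P_j},\qquad r=\sqrt{x_Ax_B}<1 .
$$

They satisfy $P_A+P_B=1-d$ and $P_j(1-P_j)=d^2s_j$. A time shift and an overall phase make $a,b\ge0$. Then

$$
h=d\sum_j(-r)^{|j|}e^{2ij\theta},\qquad a-rb=\sqrt{x_A}. \tag{1}
$$

The amplitude of the peak $n=2p+1$ is therefore $(-1)^{p+1}\sqrt T f_n/2$, where

$$
f_{2p+1}^2=d^2x_A^{p+1}x_B^{p}. \tag{2}
$$

For the peak $-n$, interchange $A$ and $B$. At weak drive $f_{2p+1}^2\simeq s_A^{p+1}s_B^p$.

## IV. Characteristic function

In Sections IV and V, both $\delta$ and the detuning $\Delta$ of the TLS from $\omega_0$ are arbitrary.

### A. Hamiltonian

In the interaction picture, the model of Ref. [2] reads

$$
H(t)=\Delta\sigma_+\sigma_-+\frac{i}{\sqrt2}\sum_{j=R,L}\left[b_j^\dagger(t)\sigma_--\sigma_+b_j(t)\right],
$$

where $b_{R,L}$ are white-noise fields. The odd field $b_o=(b_R-b_L)/\sqrt2$ is free, and only the even field $b_e=(b_R+b_L)/\sqrt2$ scatters [11]. The odd side modes remain empty, so the transmitted peaks have the same reduced state as the reflected ones.

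Let $\Lambda$ be the channel from the pumps to the chosen peaks. Let $X$ be the vector of the $2k$ quadratures $c_n+c_n^\dagger$ and $-i(c_n-c_n^\dagger)$, so that the vacuum covariance is the identity. We identify complex amplitudes with pairs of real numbers.

For the coherent input $|z\rangle$, denote the exact mean of $X$ by $2F(z)$ and its exact symmetrized covariance by $V(z)$. Define

$$
J=\partial F/\partial z,\qquad \Sigma=V-2JJ^{\mathsf T}, \tag{3}
$$

where $J$ is a real $2k\times4$ matrix.

### B. Reduced equation

The channel is determined by

$$
\chi_{zz'}(\xi)=\operatorname{Tr}\left[\Lambda(|z\rangle\langle z'|)\,e^{i\xi\cdot X}\right].
$$

Write $\xi\cdot X=\sum_n(\xi_n^-c_n+\xi_n^+c_n^\dagger)$ and put the exponential in normal order. The input field acts on the ket as $u_z$ and on the bra as $u_{z'}^*$. The reflected field acts as $\sigma_-/\sqrt2$. The standard input–output rules [12] then give, exactly,

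$$
\chi_{zz'}(\xi)=\langle z'|z\rangle\, e^{-\xi\cdot\xi/2}\operatorname{Tr}\varrho(T),
$$

$$
\dot\varrho=-i\Delta[\sigma_+\sigma_-,\varrho]+\sigma_-\varrho\sigma_+-\tfrac12\{\sigma_+\sigma_-,\varrho\}
+\frac{u_z[\varrho,\sigma_+]+u_{z'}^*[\sigma_-,\varrho]}{\sqrt2}+\mathcal K\varrho, \tag{4}
$$

$$
\mathcal K\varrho=\frac i{\sqrt2}\sum_n\left(\xi_n^-\phi_n^*\,\sigma_-\varrho+\xi_n^+\phi_n\,\varrho\sigma_+\right).
$$

Here $\varrho(0)$ is the ground state. Equation (4) is linear, so $\chi_{zz'}$ is an entire function of $\xi$.

### C. Expansion uniform in the pump power

Fix $m\in\mathbb C^2$. Let $\mathcal L$ be the generator in (4) at $z=z'=m$, $\xi=0$, and let $\rho_m(t)$ be the corresponding density matrix.

The commutators in $\mathcal L$ preserve the Hilbert–Schmidt norm, and the dissipator damps traceless matrices at a rate of at least $1/2$. Hence a traceless solution of $\dot Y=\mathcal LY+S$ obeys

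$$
\|Y(t)\|\le e^{-t/2}\|Y(0)\|+\int_0^te^{-(t-t')/2}\|S(t')\|\,dt' \tag{5}
$$

for every drive strength.

Collect $\xi$, $z-m$ and $(z'-m)^*$ into a vector $v$ of independent complex variables. The full generator is $\mathcal L+\mathcal B+\mathcal K$, where $\mathcal B$ is a sum of commutators and $\|\mathcal B\|+\|\mathcal K\|\le C\epsilon|v|$. Equation (4) is solved by $\varrho=e^{\varphi}(\rho_m+Y)$, with $Y$ traceless, if

$$
\dot\varphi=\operatorname{Tr}\mathcal K(\rho_m+Y),\qquad
\dot Y=\mathcal LY+(\mathcal B+\mathcal K-\dot\varphi)(\rho_m+Y),
$$

and $\varphi(0)=0$, $Y(0)=0$.

As long as $\|Y\|\le1$, inequality (5) gives $\|Y\|\le C\epsilon|v|$. For a sufficiently small constant $c_0$ and $|v|<2c_0/\epsilon$, the solution therefore never leaves the unit ball. In this domain $\varphi(T)$ is holomorphic in $v$, and $|\varphi(T)|\le CT\epsilon|v|\le C\epsilon^{-2}$.

By Cauchy's estimates, the derivatives of $\varphi(T)$ of order $j\le3$ are $O(\epsilon^{j-2})$ for $|v|\le c_0/\epsilon$. In particular, uniformly in the pump amplitudes,

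$$
|F|\le C/\epsilon,\qquad \|J\|+\|V\|\le C,\qquad \|\partial_zJ\|+\|\partial_zV\|\le C\epsilon. \tag{6}
$$

Now take $m=(z+z')/2$, and let $\eta\in\mathbb R^4$ represent $i(z-z')$. The function $\varphi(T)$ vanishes at $\xi=0$. Its part linear in $\xi$ is holomorphic in $z$ and $z'^*$, and equals $2i\xi\cdot F$ on the diagonal $z=z'$. The first-order increment of this part away from the diagonal is thus $-i/2$ times its derivative along the diagonal in the direction $\eta$. Taylor's formula gives

$$
\chi_{zz'}=\chi^{\rm lin}_{zz'}\,e^{O(\epsilon(|\xi|+|\eta|)^3)}\qquad\text{for } |\xi|+|\eta|\le c_0/\epsilon, \tag{7}
$$

$$
\chi^{\rm lin}_{zz'}=\langle z'|z\rangle\exp\left[2i\xi\cdot F(m)+\xi\cdot J(m)\eta-\tfrac12\xi\cdot V(m)\xi\right].
$$

## V. Scattering channel

### A. Coherent states

The odd field controls the region not covered by (7). Since $X=(X_e-X_o)/\sqrt2$,

$$
\chi_{zz'}(\xi)=\langle z'/\sqrt2\,|\,z/\sqrt2\rangle\;e^{-\xi\cdot\xi/4}\;\langle\Psi_{z'}|e^{i\xi\cdot X_e/\sqrt2}|\Psi_z\rangle,
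$$

where $\Psi_z$ is the normalized state of the TLS and the even field.

Let $\xi=\xi'+i\xi''$. Split the exponential as $e^{A+B}=e^{B/2}e^Ae^{B/2}$, which is valid when $[A,B]$ is a number, taking $e^A$ unitary. The Cauchy–Schwarz inequality yields

$$
|\chi_{zz'}(\xi)|\le e^{-(|\eta|^2+|\xi'|^2)/4}\left[\chi_{zz}(i\xi'')\,\chi_{z'z'}(i\xi'')\right]^{1/2}. \tag{8}
$$

For real $\xi$ the last factor equals one, while

$$
|\chi^{\rm lin}_{zz'}|=\exp\left[-\tfrac14|\eta|^2-|\tfrac12\eta-J^{\mathsf T}\xi|^2-\tfrac12\xi\cdot\Sigma\xi\right]. \tag{9}
$$

Choose $|\xi|=1$ and $\eta=2J^{\mathsf T}\xi$. Comparing (7), (8) and (9) gives $\Sigma\ge\frac12-C\epsilon$. From now on $T$ is large enough that $\Sigma\ge1/3$ everywhere.

### B. General case

Define $G(y)$ by

$$
\operatorname{Tr}\left[G(y)e^{i\xi\cdot X}\right]=\exp\left[2i\xi\cdot F(y)-\tfrac12\xi\cdot\Sigma(y)\xi\right].
$$

This is a Hermitian trace-class operator of unit trace with a positive Gaussian Wigner function. It need not be a positive operator. The subtraction in (3) compensates for the noise introduced by Husimi averaging.

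**Theorem 1.** *Let $\Gamma T\ge C$. For every state $\rho$ of the two pumps and any external system,*

$$
\left\|(\Lambda\otimes\mathrm{id})(\rho)-\int\frac{d^4y}{\pi^2}\,G(y)\otimes\langle y|\rho|y\rangle\right\|_1\le\frac{C}{\sqrt{\Gamma T}}. \tag{10}
$$

*If $Q$ is the normalized Husimi function of the pumps, then also*

$$
\left|\langle c_n^\dagger c_n\rangle-\int d^4y\,Q(y)\,|F_n(y)|^2\right|\le C. \tag{11}
$$

*The constant is independent of $\rho$, $\delta$ and $\Delta$.*

*Proof.* Let $\Lambda_0$ be the approximating map in (10), and let $\chi^0_{zz'}$ be the characteristic function of $\Lambda_0(|z\rangle\langle z'|)$. Multiply $\chi$, $\chi^{\rm lin}$ and $\chi^0$ by $e^{-2i\xi\cdot F(m)}$. This is a common displacement and does not affect trace norms. We work in the strip $|\xi''|\le1$ and put $\ell^2=|\xi'|^2+|\eta|^2$.

*Step 1.* By (6)–(9), both $\chi$ and $\chi^{\rm lin}$ are bounded by $Ce^{C\ell-\ell^2/6}$. Where (7) applies, we use

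$$
|e^{A}-e^{B}|\le|A-B|\max(|e^A|,|e^B|). \tag{12}
$$

Elsewhere $\epsilon(1+\ell)$ is bounded below, and we estimate the two functions separately. In both cases

$$
|\chi-\chi^{\rm lin}|\le C\epsilon\, e^{-\ell^2/8}.
$$

*Step 2.* With $y=m+q$,

$$
\langle y|z\rangle\langle z'|y\rangle=\langle z'|z\rangle\,e^{|\eta|^2/4-|q|^2-iq\cdot\eta}.
$$

In the integral for $\chi^0$, replace $F(y)$ by $F(m)+J(m)q$ and $\Sigma(y)$ by $\Sigma(m)$. By (3), the resulting Gaussian integral is exactly $\chi^{\rm lin}$.

By (6), the replacement changes the exponent by at most $C\epsilon(1+|\xi|)^2(1+|q|)^2$. Both exponents have real part at most $C+C|q|-|\xi'|^2/6$. Applying (12) under the integral and adding Step 1, we obtain

$$
|\chi-\chi^0|\le C\epsilon\,e^{-\ell^2/8}.
$$

By Cauchy's formula, each fixed derivative of $\chi-\chi^0$ at real $\xi$ is $O(\epsilon e^{-\ell^2/9})$.

*Step 3.* We pass to the trace norm as in work on the quantum central limit theorem [13]. Let $A_{zz'}$ be the displaced operator $(\Lambda-\Lambda_0)(|z\rangle\langle z'|)$, and let $\hat N$ be the total photon number of the $k$ modes. Then

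$$
\|A_{zz'}\|_1\le\|(1+\hat N)^{-k}\|_2\,\|(1+\hat N)^kA_{zz'}\|_2 .
$$

The first factor is finite. Multiplication by $(1+\hat N)^k$ acts on the characteristic function as a differential operator with polynomial coefficients. Plancherel's theorem and Step 2 give $\|A_{zz'}\|_1\le C\epsilon e^{-|z-z'|^2/9}$.

*Step 4.* By convexity it is enough to treat a pure state. Write it as $\int|z\rangle\otimes\psi(z)\,d^4z/\pi^2$, where $\psi(z)$ is its partial overlap with $|z\rangle$ and $\int\|\psi\|^2d^4z/\pi^2=1$. The left side of (10) is at most

$$
C\epsilon\iint d^4z\,d^4z'\,e^{-|z-z'|^2/9}\,\|\psi(z)\|\,\|\psi(z')\|\le C\epsilon,
$$

by Young's inequality.

*Step 5.* In the displaced frame the photon number of a peak is $|F_n(m)|^2+F_n(m)\cdot X_n+c_n^\dagger c_n$. We have $\operatorname{Tr}A_{zz'}=0$, and the first two moments of $A_{zz'}$ are $O(\epsilon e^{-|\eta|^2/9})$ by Step 2. Since $|F|\le C/\epsilon$, the photon-number error for $|z\rangle\langle z'|$ is $O(e^{-|\eta|^2/9})$.

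Both maps represent this observable by a bounded operator on the pumps. For $\Lambda$ this holds because $c_n$ acts as $\int\phi_n^*\sigma_-\,dt/\sqrt2$, and for $\Lambda_0$ it follows from (6). Step 4 therefore applies again. Finally, the mean photon number of $G(y)$ is $|F_n(y)|^2+O(1)$, which proves (11). ∎

The only property of the atomic relaxation used here is (5). Theorem 1 therefore also holds with Markovian pure dephasing or nonradiative decay.

### C. Example

Take a fixed Gaussian state whose pump covariance is $V_{\rm in}$, and displace the pumps by $z$. Suppose that $J(z)$ and $V(z)$ converge as $T\to\infty$. By (6), (10) and dominated convergence, the centered output converges in trace norm to a Gaussian state with

$$
V_{\rm out}=\Sigma+J(V_{\rm in}+1)J^{\mathsf T}=V+J(V_{\rm in}-1)J^{\mathsf T}. \tag{13}
$$

Covariances with the external system are multiplied by $J$.

## VI. Side peaks

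We now take $\Delta=0$ and $\delta\ll1$, as in the experiment.

### A. Amplitudes

The quasistationary approximation is also uniform in the pump power. The traceless part of $\rho_m$, its derivative in $m$, and the part of $Y$ linear in $\xi$ determine $F$, $J$ and $V$, respectively. Each obeys an equation $\dot Y=\mathcal LY+S$.

Let $S_0$ be the source evaluated in the instantaneous stationary state, and put $Y_0=-\mathcal L^{-1}S_0$. By (5),

$$
\int_0^T\|Y-Y_0\|\,dt\le2\|Y(0)-Y_0(0)\|+2\int_0^T\left(\|S-S_0\|+\|\dot Y_0\|\right)dt .
$$

The entries of $Y_0$ are rational functions of $\cos\theta$ and $\sin\theta$ of bounded degree. Their real and imaginary parts thus have a bounded number of monotonicity intervals per period. Since $\|\mathcal L^{-1}\|\le2$, their variation per period is at most $C\sup\|S_0\|$.

The right side is therefore $O(\delta T)$ for the first equation, where $S=S_0$. It is then $O(\epsilon\delta T)$ for the other two. So $\epsilon F$, $J$ and $V$ differ from their quasistationary values by $O(\delta)$, uniformly in $z$.

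Combining this with (2) and (11), we find for every pump state

$$
\langle c_{2p+1}^\dagger c_{2p+1}\rangle=\frac{\Gamma T}{4}\left[\int d^4y\;Q(y)\;d^2x_A^{p+1}x_B^p+O(\delta/\Gamma)\right]. \tag{14}
$$

For macroscopic, weakly saturating coherent pumps this reduces to the power law of Ref. [2]. The coefficient is $(4/\Gamma T)^{2p}$, and no length has to be adjusted.

Equation (14) also limits the conversion efficiency. Put $x=x_A+x_B\ge2r$. The definitions in Section III give

$$
d=\frac{1-r^2}{1+x+r^2},\qquad s_A+s_B=\frac{x(1+r^2)+4r^2}{(1-r^2)^2}.
$$

Summing (2), we obtain

$$
\frac{\sum_{|n|\ge3}f_n^2}{s_A+s_B}=\frac{x\,r^2(1-r^2)^3}{(1+x+r^2)^2\,[x(1+r^2)+4r^2]}\le r^2\left(\frac{1-r}{1+r}\right)^3 .
$$

The inequality holds because the logarithmic derivative in $x$ has the sign of $(1+r^2)(2r^2-x^2)-2r^2x$, which is negative for $x\ge2r>0$.

The right side is largest at $r=(\sqrt{13}-3)/2$, where it equals $R_*\approx0.01405$. Since $\int Q|y|^2d^4y=\langle N_A+N_B\rangle+2$, every pump state satisfies

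$$
\sum_n\langle c_n^\dagger c_n\rangle\le R_*\langle N_A+N_B\rangle+C\delta T . \tag{15}
$$

Coherent pumps with $s_A=s_B=r/(1-r)^2\approx0.62$ approach this efficiency as $\delta\to0$ and more peaks are then included. The constant $R_*$ is thus sharp, and nonclassical light cannot raise it.

### B. Noise

Freeze $w$, take it real, and put $\Omega=w/\sqrt2$. On Bloch components, $\mathcal L$ acts as

$$
(Y_x,Y_y,Y_z)\mapsto(-Y_x/2+\Omega Y_z,\;-Y_y/2,\;-Y_z-\Omega Y_x),
$$

and the stationary state $\rho$ is $(-2\Omega h,0,-h)$.

For the quadrature in phase with $w$, the source $\sigma_-\rho+\rho\sigma_+-\langle\sigma_x\rangle\rho$ has components $(s(s-1)h^2,\,0,\,2\Omega sh^2)$. For the other quadrature it is $(0,sh,0)$. Applying $-\mathcal L^{-1}$ gives the excess variances $2s(2s-1)h^3$ and $2sh$. These are the zero-frequency squeezing spectra of resonance fluorescence [14].

Restore the phase of $w$ and set $\zeta=\sum_n\xi_n^+e^{-in\theta}$. The quasistationary matrices, marked by a subscript $0$, are given for real $\xi$ by

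$$
\xi\cdot(V_0-1)\xi=\overline{h^3\left[s^2(s+4)|\zeta|^2-(s^2+2)\operatorname{Re}(w^2\zeta^{*2})\right]}, \tag{16}
$$

$$
|J_0^{\mathsf T}\xi|^2=\sum_\pm\left|\overline{e^{\pm i\theta}h^2(\zeta-w^2\zeta^*)}\right|^2 . \tag{17}
$$

The second formula uses $\partial(wh)/\partial w=h^2$ and $\partial(wh)/\partial w^*=-w^2h^2$.

### C. Transition to the classical limit

For a single peak, the Appendix proves that $\Sigma_0\ge1$ at all pump powers. A Gaussian operator with such a covariance is a mixture of coherent states. Replacing $\Sigma$ by $\Sigma_0$, with $F$ kept exact, changes $G$ by $O(\delta)$ in trace norm, by the estimate in Step 3. Together with Theorem 1, this proves the following.

**Theorem 2.** *Let $\Delta=0$ and fix one side peak. Consider the channel that heterodynes the pumps and, given the outcome $y$, prepares the coherent state $|F_n(y)+\gamma\rangle$, where $\gamma$ is centered Gaussian noise of covariance $(\Sigma_0(y)-1)/4$. This channel differs from $\Lambda$ in diamond norm by at most*

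$$
C\left[(\Gamma T)^{-1/2}+\delta/\Gamma\right].
$$

In this limit a single peak has a nonnegative $P$ function and is separable from any external system, for every state of the pumps.

### D. Fock pumps

Let the input be $|N_A,N_B\rangle$. Take $\delta\to0$, which implies $T\to\infty$, with $4N_j/T\to s_j>0$. By Theorem 2, the count in peak $n=2p+1$ is asymptotically Poissonian with random mean $|F_n(y)+\gamma|^2$.

Under $Q$, the variables $|y_j|^2$ have gamma distributions. Hence $|y_j|-\sqrt{N_j}$ tend to independent normal variables of variance $1/4$.

The phases of $y$ affect $|F_n|$ only by $O(\epsilon)$. Indeed, they merely shift and rotate the periodic solution of the Bloch equations, and the transient decays by (5).

Put $N_0=|F_n(\sqrt{N_A},\sqrt{N_B})|^2$. It follows that $|F_n(y)+\gamma|-\sqrt{N_0}$ is asymptotically normal with variance $(|\nabla f_n|^2+\Sigma_\parallel-1)/4$. Here $\nabla=(\partial_a,\partial_b)$, and $\Sigma_\parallel=V_\parallel-2|\nabla f_n|^2$ is the component of $\Sigma_0$ along the mean amplitude.

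Adding the Poisson fluctuations, we conclude that the count $N$ obeys a central limit theorem. The variable $(N-N_0)/\sqrt{N_0}$ tends to a centered normal law whose variance is the Fano factor

$$
\mathcal F_n=1+W-M_n-|\nabla f_n|^2\;\ge\;1+|\nabla f_n|^2, \tag{18}
$$

with $W$ and $M_n$ given by (A2) and (A5). At weak drive,

$$
\mathcal F_3\simeq1+3s_A^2+12s_As_B+4s_B^2 .
$$

### E. Entanglement

Theorem 2 does not extend to groups of peaks. Every separable state of two modes satisfies [15]

$$
|\langle\tilde c\,\tilde c'\rangle|^2\le\langle\tilde c^\dagger\tilde c\rangle\langle\tilde c'^\dagger\tilde c'\rangle, \tag{19}
$$

where a tilde denotes subtraction of the mean. We take $a=b=\sqrt{s_0}$ and give two violations.

*Mirror peaks.* For coherent pumps, (16) and the averages in the Appendix give equal values of $\langle\tilde c_{\pm n}^\dagger\tilde c_{\pm n}\rangle$, and

$$
|\langle\tilde c_n\tilde c_{-n}\rangle|-\langle\tilde c_n^\dagger\tilde c_n\rangle=\overline{s(1-2s)h^3}=\tfrac18\,d(1-d^2)(9d^2-5),
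$$

both up to $O(\delta)$. Here $d^2=1/(1+4s_0)$. Each pair $(n,-n)$ is therefore entangled when $0<s_0<1/5$ and $\delta$ is small enough. Entanglement between spectral components under a monochromatic drive is discussed in Ref. [16].

*Transfer from a pump.* Before displacement, let pump $A$ share a two-mode squeezed vacuum with an external mode $c'$, with $\bar n>0$ photons per mode. Consider

$$
c=15c_3-20c_5+18c_7-12c_9+5c_{11},
$$

whose normalization drops out of (19).

For the corresponding $\zeta$, the harmonics $1,3,\dots,13$ of $s\zeta$ are $s_0(15,10,-7,4,-1,-2,5)$. Their squares sum to $420s_0^2$. By (16), coherent pumps give $\langle\tilde c^\dagger\tilde c\rangle=n_0=840s_0^2+O(s_0^3)$. The derivatives of $\langle c\rangle$ with respect to $\alpha$ and $\alpha^*$ are $j_1=30s_0+O(s_0^2)$ and $j_2=O(s_0^2)$.

In the Gaussian limit (13),

$$
|\langle\tilde c\tilde c'\rangle|^2=j_1^2\,\bar n(\bar n+1),\qquad
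\langle\tilde c^\dagger\tilde c\rangle=n_0+(j_1^2+j_2^2)\bar n .
$$

Since $900>840$, condition (19) fails for small $s_0$. The set of separable states is closed in trace norm, so the exact state is also entangled for small enough $\delta$. In particular, Theorem 1 would be false if $G(y)$ were required to be a density matrix.

## VII. Conclusion

We have obtained the quantum state of the wave-mixing side peaks, with an error bound that holds for all states and powers of the two pump modes. It yields the saturated intensities (14), the efficiency limit (15) and the Fock-state statistics (18). On resonance, each peak alone is asymptotically classical, while groups of peaks can both carry and inherit entanglement.

The error bounds are absolute, and we have not evaluated their constants. They do not resolve peaks containing much less than one photon. Pump light spread over a bandwidth comparable to $\Gamma$, as can occur in cascaded experiments [4,5], is outside the two-mode setting treated here.

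## Appendix. Proof that $\Sigma_0\ge1$ for one peak

By symmetry we take $n=2p+1\ge3$ and $a,b\ge0$. Put

$$
\kappa=1-d,\quad \tau=P_AP_B,\quad \lambda=d+\tau,\quad g=P_A(1-P_B),\quad g'=P_B(1-P_A),\quad \nu=\kappa-2\tau .
$$

Then $g+g'=\nu$, $gg'=\tau\lambda$, $r^2=\tau/\lambda$, $d=\lambda(1-r^2)$ and $dx_A=g(1-r^2)$. The inequality of arithmetic and geometric means gives

$$
\tau\le\kappa^2/4,\qquad P_A\tau\le4\kappa^3/27,\qquad jr^{j-1}(1-r^2)\le1\quad(j\ge1). \tag{A1}
$$

**1. Averages.** The operator $\mathcal E=s_A\partial_{s_A}+s_B\partial_{s_B}$ satisfies

$$
\mathcal Ed=-d\nu,\qquad \mathcal Er=dr,\qquad \mathcal Ex_A=(1-2P_B)x_A,\qquad \mathcal Eg'=g'(1-g'-3g).
$$

It generates the functions we need:

$$
h^2=(1+\mathcal E)h,\qquad h^3=(1+\tfrac12\mathcal E)h^2,\qquad w^2h^2=\mathcal E(w^2h),
$$

$$
w^2(s^2+2)h^3=(1-\tfrac12\mathcal E+\tfrac32\mathcal E^2)(w^2h).
$$

Thus $\overline h=d$, $\overline{h^2}=d(1-\nu)$ and $\overline{h^3}=d[3(1-\nu)^2-d^2]/2$. By (1), $\overline{e^{2ij\theta}w^2h}=(-r)^{j-1}dx_A$ for $j\ge1$, and $\mathcal E$ multiplies this coefficient by $jd-2g'$. Using also $s^2(s+4)h^3=1+h-5h^2+3h^3$, we obtain

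$$
W=\overline{s^2(s+4)h^3}=\kappa^2+2\tau d+6\tau d\lambda+3d\nu^2, \tag{A2}
$$

$$
H_j=\left|\overline{e^{2ij\theta}h^2}\right|=d\lambda r^j\,[2+(j-1)(1-r^2)], \tag{A3}
$$

$$
D_j=\left|\overline{e^{2ij\theta}w^2h^2}\right|=d\,r^{j-1}\,|j(1-r^2)g-2\tau|, \tag{A4}
$$

$$
M_n=\overline{e^{2in\theta}w^2(s^2+2)h^3}
=r^{2p}g(1-r^2)\left[1-\tfrac12(1+3\nu)nd+\tfrac32n^2d^2\right]+r^{2p}\tau d\,(9\nu-2-6nd). \tag{A5}
$$

For a unit vector $\xi$, equations (16) and (17) imply

$$
\xi\cdot(\Sigma_0-1)\xi\ge W-|M_n|-2(H_p+D_{p+1})^2-2(H_{p+1}+D_p)^2. \tag{A6}
$$

**2. The last two terms.** We have $H_{j+1}\le\frac12r(3-r^2)H_j\le H_j$ for $j\ge1$. Together with (A1), this gives

$$
H_p\le2d\lambda r,\quad H_{p+1}\le3d\tau,\quad D_p\le d\max(g,2\tau),\quad D_{p+1}\le2dr\max(g,\tau).
$$

Let $u=\lambda+\max(g,\tau)$. Since $\lambda+g=1-P_B$ and $\lambda+\tau=1-\nu$, we have $u\le1$, and hence $8u^2\le2+6u$. Using $dr^2\le\tau$ and $\max(g,\tau)\le P_A$,

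$$
2(H_p+D_{p+1})^2\le8d\tau u^2\le2\tau d+6\tau d\lambda+\kappa^3d. \tag{A7}
$$

Next, $3\tau+\max(g,2\tau)\le\kappa(1+\kappa/2)$ and $\nu\ge\kappa(1-\kappa/2)$. Moreover,

$$
3(1-\kappa/2)^2-2d(1+\kappa/2)^2=(1-3\kappa/2)^2+\kappa^3/2\ge0 .
$$

It follows that

$$
2(H_{p+1}+D_p)^2\le3d\nu^2. \tag{A8}
$$

**3. The term $M_n$.** The square bracket in (A5) is positive because $\nu\le1$. From $n\le3p$ and (A1), the first term of (A5) is at most

$$
gr^2(1-r^2)+\tfrac{27}2\,g\tau d\le\tfrac14\kappa^2+2\kappa^3d .
$$

Here we used $P_A\le\kappa(1-P_B)$ and

$$
gr^2(1-r^2)=\frac{P_A^2}{1-P_B}\cdot\frac{P_B\,d}{(P_B+d)^2}.
$$

Write $t_+=\max(t,0)$. Since $r^{2p}\tau d\le\tau^2$ and $9\nu-2-6nd\le7-27d$, the second term of (A5) is at most $\kappa^2(7-27d)_+/16$. By (A1) it is at least $-2\tau^2(1+9d)$, which is at least $-\kappa^2/4-2\kappa^3d$. Therefore

$$
|M_n|\le\tfrac14\kappa^2+2\kappa^3d+\tfrac1{16}\kappa^2(7-27d)_+ . \tag{A9}
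$$

**4. Result.** Substituting (A2) and (A7)–(A9) into (A6) gives

$$
\xi\cdot(\Sigma_0-1)\xi\ge\frac{\kappa^2}{16}\left[12(1-2d)^2-(7-27d)_+\right]\ge0 .
$$

The last inequality holds because $48d^2-21d+5$ has negative discriminant. ∎

## References

1. A. Yu. Dmitriev *et al.*, Phys. Rev. A **100**, 013808 (2019); arXiv:1809.04874.
2. A. A. Elistratov, S. V. Remizov, W. V. Pogosov, A. Yu. Dmitriev, and O. V. Astafiev, arXiv:2309.01444.
3. W. V. Pogosov, A. Yu. Dmitriev, and O. V. Astafiev, arXiv:2107.10769.
4. A. Yu. Dmitriev *et al.*, arXiv:2409.10975.
5. R. D. Ivanovskikh *et al.*, arXiv:2604.08139 and arXiv:2605.25828.
6. A. Roulet and V. Scarani, arXiv:1603.02804; Y. Bouchereau *et al.*, arXiv:2606.29974.
7. S.-W. Li, Z. Liao, and M.-X. Liu, arXiv:2604.22303.
8. A. Gorlach *et al.*, Nat. Phys. **19**, 1689 (2023).
9. R. V. Gothelf, L. B. Madsen, and C. S. Lange, arXiv:2602.04370.
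10. C. Catana, L. Bouten, and M. Guţă, arXiv:1407.5131; M. Guţă and J. Kiukas, arXiv:1601.04355.
11. J.-T. Shen and S. Fan, Phys. Rev. A **76**, 062709 (2007).
12. C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
13. S. Becker, N. Datta, L. Lami, and C. Rouzé, arXiv:1912.06129; S. Beigi, M. M. Goodarzi, and H. Mehrabi, arXiv:2410.21998.
14. M. J. Collett, D. F. Walls, and P. Zoller, Opt. Commun. **52**, 145 (1984).
15. M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).
16. J. C. López Carreño, S. Bermúdez Feijoo, and M. Stobińska, arXiv:2302.04059.
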